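\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,array}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem~1}
\newtheorem*{thmb}{Theorem~2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cone}{\mathbf{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ML}{\operatorname{ML}}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\Per}{\operatorname{Per}}
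\newcommand{\Cos}{\operatorname{Cos}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\coho}{\operatorname{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Affine bending laminations via $q$-currents]
{Affine bending laminations via $q$-currents for coaffine surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bobb and Farre asked which pairs of affine laminations bound the convex core of a
convex cocompact coaffine surface group.
We answer this for affine laminations in the sense of Hatcher--Oertel
with a common holonomy $q\colon\pi_1S\to\mathbb{R}_{>0}$, for every $q$.
Such a pair occurs if and only if it fills.
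It is then realized by exactly one representation with linear part in
$\mathbb{R}_{>0}\times\operatorname{SO}_0(2,1)$, and the resulting parametrization is a homeomorphism.
The case $q=1$ is due to Kerckhoff and Bonahon.

The main step is to show that every filling geodesic current which is invariant up to $q$
is balanced at exactly one point of Teichm\"uller space,
although for $q\neq1$ the usual length function is not defined.

As applications, we construct lines of minima for affine laminations
and realize pairs of spiralling laminations with arbitrary weights.

\vskip .3cm
{\parindent=0pt \it Key words:}
affine laminations, coaffine representations, convex cores,
geodesic currents, earthquakes, twisted periods
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setlength\parindent{0pt}
\setlength{\parskip}{5pt}

%=========================================================
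\section*{Introduction}
%=========================================================
Let $S$ be a closed oriented surface of genus $g\ge2$, with fundamental group $\Gamma$
and Teichm\"uller space $\T$.
This paper is about prescribing the bending of the convex core
for actions of $\Gamma$ on $\RR\mathrm{P}^3$ that fix a point.

\subsection{Convex cores as pairs of laminations}
The convex core of a quasi-Fuchsian group has two boundary components,
and each of them is bent along a measured lamination.
One wants to know which pairs of laminations arise, and whether the pair determines the group.
Two answers are closest to our subject.
\begin{itemize}
\item In hyperbolic geometry, Bonahon--Otal \cite{BO} proved that the pairs which arise
are the filling pairs with no closed leaf of weight $\ge\pi$.
Dular--Schlenker \cite{DS} proved that the pair determines the group.

\item In co-Minkowski geometry, a group is given by a point $X\in\T$
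and a class in $\coho^1(\Gamma,\RR^{2,1})$, and its bending laminations are those of Mess \cite{M}.
Here bending gives a homeomorphism
\begin{gather}\label{eq:KB}
    \{(X,[Z])\mid X\in\T,\ 0\ne[Z]\in\coho^1(\Gamma,\RR^{2,1})\}\cong\Fill_1(S),
\end{gather}
where $\Fill_1(S)$ is the space of filling pairs of measured laminations
(Bonahon \cite{B2}, cf.\ \cite{BaF}).
The point $X$ attached to $(\mu^+,\mu^-)$ is Kerckhoff's minimum \cite{K1,K2}
of the length function $L(\mu^+)+L(\mu^-)$.
\end{itemize}
Both geometries have an invariant quadratic form, so the bending is measured by an angle.

\subsection{Affine bending}
A \emph{coaffine representation} is a homomorphism
\begin{gather}\label{eq:eta}
    \eta=\begin{pmatrix} e^{-\varphi}\rho&0\\ Z&1\end{pmatrix}\colon\Gamma\longrightarrow\GL_4(\RR),
\end{gather}
where $\rho\colon\Gamma\to\SL_3(\RR)$, $\varphi\in\coho^1(S,\RR)$ and $Z$ is a cocycle.
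Bobb--Farre \cite{BF1} showed that the convex core of a convex cocompact $\eta$
is bent along two \emph{affine laminations}:
the transverse measure is multiplied by a holonomy factor when it is carried around a loop.
They proved that $\eta$ is determined by its linear part together with one of the two laminations.
In \cite[\S~1.4]{BF1} they asked for the extension of \eqref{eq:KB}, that is,
to identify the pairs of affine laminations that occur.

Spaces of affine laminations were introduced by Hatcher--Oertel \cite{HO}.
In their sense, the holonomy is a character $q=e^{\varphi}\colon\Gamma\to\RR_{>0}$,
and an affine lamination is a measured lamination $\mu$ of the universal cover with
\begin{gather}\label{eq:q}
    \gamma^*\mu=q(\gamma)\cdot\mu\qquad(\gamma\in\Gamma).
\end{gather}
We call $\mu$ a \emph{$q$-lamination}.
For $q\ne1$ it may have infinite isolated leaves of positive weight.
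A pair $(\mu^+,\mu^-)$ \emph{fills} if every geodesic crosses a leaf of $\mu^+$ or of $\mu^-$.
Let $\Fill_q(S)$ be the space of filling pairs of $q$-laminations,
and let $\Fill(S)$ be the union of these spaces over all $q$.

We say that $\eta$ is \emph{conformally Fuchsian} if $\rho$ is the holonomy
$\rho_X\colon\Gamma\to\SO_0(2,1)$ of some $X\in\T$.
Such an $\eta$ is convex cocompact exactly when
\[
    \norm{\varphi}_X:=\sup_{\gamma\ne1}\frac{\varphi(\gamma)}{L_X(\gamma)}<1,
\]
where $L_X$ is the translation length.
Let $\CF(S)$ be the space of triples $(X,\varphi,[Z])$ with $\norm{\varphi}_X<1$ and $[Z]\ne0$.
Our main result (Theorem~\ref{thm:bend}) is the following.

\begin{thma}
Let $q\colon\Gamma\to\RR_{>0}$ be any character.
Two non-zero $q$-laminations are the top and bottom bending laminations of
a convex cocompact coaffine representation if and only if they fill.
Moreover, bending gives a homeomorphism
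\[
    \CF(S)\xrightarrow{\;\cong\;}\Fill(S).
\]
\end{thma}

Thus there is no condition on the size of $q$ or of the weights.
The affine laminations of \cite{BF1} are more general than those of \cite{HO},
since their holonomy is only defined near the support.
Theorem~1 settles the question of Bobb--Farre when the two holonomies
are restrictions of one character of $\Gamma$.
For other pairs we only show that filling is necessary, and we do not know whether it is sufficient.
The uniqueness statement is among conformally Fuchsian representations.

\subsection{Balanced metrics}
We work with \emph{$q$-currents}, the measures on the space of geodesics that satisfy \eqref{eq:q}.
For $q=1$ these are Bonahon's geodesic currents \cite{B1}.
At each $X\in\T$, a $q$-current $\mu$ has a twisted period class $\Per_X(\mu)$
in a cohomology group of dimension $6g-6$.
We say that $\mu$ is \emph{balanced} at $X$ if $\Per_X(\mu)=0$.
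We deduce Theorem~1 from the next statement (Theorem~\ref{thm:bal}), applied to $\mu^++\mu^-$.

\begin{thmb}
Every filling $q$-current $\mu$ is balanced at exactly one point $X(\mu)\in\T$.
This point depends continuously on $(q,\mu)$ and satisfies $\norm{\log q}_{X(\mu)}<1$.
\end{thmb}

When $q=1$, the period class is dual to the differential of the length of $\mu$,
and Theorem~2 follows from the properness of length and its convexity along earthquakes.
When $q\ne1$, the length of $\mu$ in a fundamental domain depends on the domain,
and this variational argument is not available. We replace its two halves as follows.

For uniqueness we keep Kerckhoff's tools from \cite{K1}:
Thurston's earthquake theorem and the monotonicity of intersection angles.
Two points of $\T$ differ by an earthquake along an ordinary measured lamination $\lambda$,
whose measure cannot be paired with $\mu$.
But the angles are monotone along every geodesic that does not cross $\lambda$.
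So we discard the measure of $\lambda$ and pair $\mu$ with a $q^{-1}$-current made of such geodesics.

For existence we use the continuity method.
A balanced current has a positive potential $h$ on the hyperbolic plane.
The integral of $1/h$ along the geodesics of $\mu$ descends to $S$ and is at most $8\pi(g-1)$,
while $h$ is bounded above along suitable segments by crossing masses, which do not depend on the metric.
Together these two bounds confine $X$ to a compact subset of $\T$.

\subsection{Content}
Throughout, $q=e^\varphi$ is a positive character of $\Gamma$.
Measures are non-negative Radon measures, with the weak-$*$ topology.

Part~\ref{part:proj} translates bending into periods.
\begin{itemize}
\item Section~\ref{sec:cur} introduces $q$-currents, their potentials and their periods.
\item Section~\ref{sec:bend} describes the convex core of a conformally Fuchsian representation,
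following \cite{M,BF1}.
\end{itemize}

Part~\ref{part:hyp} proves the two theorems.
\begin{itemize}
\item Section~\ref{sec:bal} derives the consequences of being balanced.
\item Section~\ref{sec:uni} proves uniqueness (Proposition~\ref{pp:unique}).
\item Section~\ref{sec:exi} proves the a priori estimate (Proposition~\ref{pp:compact})
and then Theorems~\ref{thm:bal} and~\ref{thm:bend}.
\end{itemize}

Part~\ref{part:app} contains applications.
\begin{itemize}
\item Section~\ref{sec:lines} constructs lines of minima for $q$-laminations (Corollary~\ref{cor:lines}).
\item Section~\ref{sec:finite} treats pairs of maximal laminations with finitely many leaves
(Corollary~\ref{cor:finite}).
\end{itemize}

\begin{table}[h]
\caption{Notation}
\setlength{\extrarowheight}{2pt}
\begin{tabular}{cc}
\hline
$V,\ \cone$ & Minkowski space $\RR^{2,1}$ and its open future cone\\ \hline
$\HH,\ \DD$ & the hyperboloid and the Klein disk in $\cone$\\ \hline
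$\G$ & the space of unoriented geodesics of the universal cover\\ \hline
$\ML_q(S)$ & the space of $q$-laminations\\ \hline
$A=q^{-1}\rho_X$ & the linear part\\ \hline
$\coho^1(X,q)$ & the cohomology group containing $[Z]$ and $\Per_X(\mu)$\\ \hline
$h$ & the height function of a balanced current\\ \hline
$\Cos_X(\mu,\nu)$ & the cosine pairing of a $q$-current and a $q^{-1}$-current\\ \hline
\end{tabular}
\end{table}

%=========================================================
\part{Projective Part}\label{part:proj}
%=========================================================
\section{$q$-Currents and their periods}\label{sec:cur}
%=========================================================
\subsection{Preliminaries}
Let $V=\RR^3$ with the form $\ip{x}{y}=x_1y_1+x_2y_2-x_3y_3$. Set
\[
    \cone=\{\ip{x}{x}<0,\ x_3>0\},\qquad
    \HH=\cone\cap\{\ip{x}{x}=-1\},\qquad
    \DD=\cone\cap\{x_3=1\},
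\]
and $o=(0,0,1)$.
We identify a function on $\HH$, $\DD$ or $\partial\DD$ with its homogeneous extension of degree one.

We represent the points $X\in\T$ by a continuous family of holonomies
$\rho_X\colon\Gamma\to\SO_0(2,1)$, and write $\gamma x$ for $\rho_X(\gamma)x$.
Let $\G$ be the space of unordered pairs of distinct points of $\partial\Gamma$.
Each $X$ identifies $\G$ with the space of geodesics of $\HH$, continuously in $X$.
Two geodesics \emph{cross} if their endpoints are distinct and linked. This does not depend on $X$.
For $\ell\in\G$, let $n_\ell\in V$ be a unit vector with $\ell=n_\ell^\perp\cap\HH$.

We use the following standard facts.
\begin{itemize}
\item The commutator subgroup $\Gamma'=[\Gamma,\Gamma]$ has full limit set,
so the axes of its elements are dense in $\G$. Every character is trivial on $\Gamma'$.
\item The geodesics that cross one of their own translates form an open dense subset of $\G$,
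because $\Gamma$ has a dense orbit in $\G$.
If the axis of $\gamma$ is such a geodesic, then $L_X(\gamma)\ge1$ for all $X$, see \cite[\S~4.2]{Bu}.
\item A subset of $\T$ on which each function $X\mapsto L_X(\gamma)$ is bounded is relatively compact.
\end{itemize}
Since $L_X(\gamma)\le d(o,\gamma o)$, we also have
\begin{gather}\label{eq:growth}
    q(\gamma)\le e^{\norm{\varphi}_X\, d(o,\gamma o)}.
\end{gather}

\subsection{$q$-Currents}
\begin{definition}
A \emph{$q$-current} is a measure $\mu$ on $\G$ with $\mu(\gamma B)=q(\gamma)\mu(B)$
for all $\gamma\in\Gamma$ and all Borel sets $B$.
\begin{itemize}
\item It is a \emph{$q$-lamination} if no two geodesics of $\supp\mu$ cross.
These geodesics are then its \emph{leaves}. The $q$-laminations form a space $\ML_q(S)$.
\item It \emph{fills} if every $\ell\in\G$ crosses some geodesic of $\supp\mu$.
\end{itemize}
We denote by $\Fill(S)$ the space of triples $(q,\mu^+,\mu^-)$ such that
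$\mu^\pm\in\ML_q(S)$ and $\mu^++\mu^-$ fills.
\end{definition}
A single $q$-lamination never fills, so both members of a filling pair are non-zero.

\begin{construction}\label{con:sum}
Fix $X$ and a smooth function $\varpi>0$ on $\HH$ with $\varpi(\gamma x)=q(\gamma)^{-1}\varpi(x)$.
Then $\log\varpi$ is Lipschitz.
Call a point of $\partial\HH$ \emph{$q$-summable} if $\int\varpi\dd s<\infty$ along one,
and hence every, ray ending there.
For $\ell\in\G$ and a ball $D\subset\HH$ we have
\[
    \sum_{\gamma\in\Gamma}q(\gamma)\int_{\gamma\ell\cap D}\varpi\dd s
    =\sum_{\gamma\in\Gamma}\int_{\ell\cap\gamma^{-1}D}\varpi\dd s .
\]
The translates of a large ball cover $\HH$ with bounded multiplicity. Hence
\[
    [\ell]_q:=\sum_{\gamma\in\Gamma}q(\gamma)\,\delta_{\gamma\ell}
\]
is locally finite if and only if both endpoints of $\ell$ are $q$-summable.
In that case it is a $q$-current whose support is the closure of $\Gamma\ell$.
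\end{construction}

\subsection{Potentials}
Fix $X$. Let $\tau(t)=\max(-1,\min(1,t))$, and for $x\in\overline{\cone}$ put
\[
    k_\ell(x)=\tfrac12\big(|\ip{n_\ell}{x}|-\tau(\ip{n_\ell}{o})\ip{n_\ell}{x}\big).
\]
This does not depend on the sign of $n_\ell$.
If $d(o,\ell)\ge1$, then $k_\ell(x)$ equals $|\ip{n_\ell}{x}|$ when $\ell$ separates $o$ from $x$,
and it vanishes otherwise.

\begin{definition}
A \emph{potential} of a measure $\mu$ on $\G$ is a function on $\cone$ that differs from
\[
    u_\mu(x)=\int_{\G}k_\ell(x)\dd\mu(\ell)
\]
by a linear form.
\end{definition}

Near any compact subset of $\cone$, a potential $u$ has the form
\begin{gather}\label{eq:local}
    u(x)=\tfrac12\int_K|\ip{n_\ell}{x}|\dd\mu(\ell)+(\text{a linear form}),
\end{gather}
with $K\subset\G$ compact. So $u$ is convex.
Linear forms satisfy $\Hess w=w\,g_{\HH}$ on $\HH$. Thus, as distributions on $\HH$,
\begin{gather}\label{eq:hess}
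    \Hess u-u\,g_{\HH}=\int_\G(n_\ell\otimes n_\ell)\dd s_\ell\dd\mu(\ell),
    \qquad
    \Delta u-2u=m_\mu:=\int_\G\dd s_\ell\dd\mu(\ell),
\end{gather}
where $\mathrm{d}s_\ell$ is arc length on $\ell$.
Likewise, along a unit speed geodesic,
\begin{gather}\label{eq:ode}
    u''-u=m,\qquad m(J)=\int_{\ell\text{ crossing }J}\sin\theta\dd\mu(\ell),
\end{gather}
for every interval $J$, where $\theta$ is the crossing angle.

\subsection{Twisted periods}
Let $A=q^{-1}\rho_X$. A \emph{cocycle} is a map $Z\colon\Gamma\to V^*$ with
\[
    Z(\gamma_1\gamma_2)=Z(\gamma_1)A(\gamma_2)+Z(\gamma_2).
\]
It is a \emph{coboundary} if $Z(\gamma)=PA(\gamma)-P$ for some $P\in V^*$.
Denote the quotient by $\coho^1(X,q)$.
As $A$ is irreducible, the cohomology in degrees $0$ and $2$ vanishes.
So $\dim\coho^1(X,q)=6g-6$, and these spaces form a vector bundle over $\T\times\coho^1(S,\RR)$.

For a $q$-current $\mu$ we have $\int F(\ell)\dd\mu=q(\gamma)\int F(\gamma\ell)\dd\mu$.
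Hence $u_\mu\circ A(\gamma)=u_\mu+Z_\mu(\gamma)$, where
\begin{gather}\label{eq:Zmu}
    Z_\mu(\gamma)=\tfrac12\int_\G
    \big(\tau(\ip{n_\ell}{o})-\tau(\ip{n_\ell}{\gamma^{-1}o})\big)\ip{n_\ell}{\cdot\,}\dd\mu(\ell).
\end{gather}

\begin{definition}
The \emph{period} of $\mu$ at $X$ is $\Per_X(\mu)=[Z_\mu]\in\coho^1(X,q)$.
The $q$-current $\mu$ is \emph{balanced} at $X$ if $\Per_X(\mu)=0$.
\end{definition}

The period is additive and positively homogeneous in $\mu$.
The integrand in \eqref{eq:Zmu} is continuous in $(X,\ell)$ and has compact support in $\ell$,
locally uniformly in $X$. So $\Per_X(\mu)$ is continuous in $(X,q,\mu)$.

%=========================================================
\section{Coaffine representations and bending}\label{sec:bend}
%=========================================================
The results of this section are known, see \cite{M,BaF,BF1}.
We include proofs of the parts that we need in terms of potentials.

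\subsection{Convex cores}
A cocycle $Z$ defines the representation \eqref{eq:eta} on $V\oplus\RR$, namely
\[
    \eta(\gamma)(x,t)=(A(\gamma)x,\;t+Z(\gamma)x).
\]
The graph of a homogeneous function $u$ is $\eta$-invariant if and only if
\begin{gather}\label{eq:inv}
    u\circ A(\gamma)=u+Z(\gamma)\qquad(\gamma\in\Gamma).
\end{gather}
The same formulas apply to any linear part $A=e^{-\varphi}\rho$.
The \emph{strata} of a geodesic lamination are its leaves and its complementary regions.

\begin{theorem}[{\cite[\S\S~1.1, 1.5]{BF1}, \cite[\S~1.2]{BF2}}]\label{thm:BF}
The representation $\eta$ is faithful and convex cocompact if and only if $\rho$ is Hitchin and
$\sup_{\gamma\neq1}\varphi(\gamma)/\lambda_1^\rho(\gamma)<1$,
where $\lambda_1^\rho$ is the logarithm of the top eigenvalue.
In this case $\rho$ preserves a strictly convex domain $\Omega\subset\RR\mathrm{P}^2$, and:
\begin{itemize}
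\item the limit set of $\eta$ is the graph of a continuous function $f$ over $\partial\Omega$;
\item its convex hull is the region between the graphs of the convex envelope $u^-$
and the concave envelope $u^+$ of $f$;
\item if $[Z]\ne0$, then $u^-<u^+$ over $\Omega$, and $u^\pm$ is bent along an invariant geodesic
lamination $\lambda^\pm$ and is linear over each stratum of $\lambda^\pm$.
\end{itemize}
\end{theorem}

The \emph{top} and \emph{bottom bending laminations} are $\lambda^+$ and $\lambda^-$,
together with the transverse measures that record the variation of the support planes.
These measures take values in the linear forms vanishing on the leaves.
For $\rho=\rho_X$ we have $\Omega=\DD$ and $\lambda_1^\rho=L_X$,
and these linear forms are the multiples of $\ip{n_\ell}{\cdot\,}$.
So in this case the bending laminations are the measures $\mu^\pm$ on $\G$
such that $u^-$ is a potential of $\mu^-$ and $-u^+$ is a potential of $\mu^+$.

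\subsection{Convex envelopes}
A \emph{measured lamination of $\HH$} is a measure on $\G$ with no crossing pair in its support.
No equivariance is required.

\begin{lemma}[cf.\ \cite{M}]\label{lem:env}
The convex envelope of a continuous function $f$ on $\partial\DD$ is a potential of
a unique measured lamination of $\HH$, which depends continuously on $f$.
Conversely, if a potential of a measured lamination extends continuously to $\overline\DD$,
then it is the convex envelope of its boundary values.
\end{lemma}
\begin{proof}
A point lies on at most one leaf.
So by \eqref{eq:hess} a potential determines $m_\mu$, and also the direction of the leaf through
$m_\mu$-almost every point. Hence it determines $\mu$.

Suppose that functions $u_j$ converge to $u$ locally uniformly, and that on each compact set
they are eventually potentials of measured laminations $\mu_j$.
By \eqref{eq:hess}, the $\mu_j$ are locally bounded.
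Every limit point is a measured lamination with potential $u$, so the $\mu_j$ converge.
This proves continuity.
It also proves existence. Take for $u_j$ the convex envelopes of the restrictions of $f$
to finite sets increasing to a dense subset of $\partial\DD$.
Each $u_j$ is piecewise linear on an ideal polygon, with creases along disjoint diagonals,
so on that polygon it is a potential of a finite measured lamination.

For the converse, a potential is convex, and by \eqref{eq:local} it is linear over each stratum.
Every stratum lies in the convex hull of its ideal points, and the claim follows.
\end{proof}

\subsection{Bending laminations as periods}
\begin{lemma}\label{lem:f}
Suppose that $\kappa=\norm{\varphi}_X<1$.
For each cocycle $Z$, exactly one continuous function $f_Z$ on $\partial\DD$ satisfies \eqref{eq:inv}.
It depends continuously on $(X,\varphi,Z)$.
\end{lemma}
\begin{proof}
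Let $P_\gamma=Z(\gamma)A(\gamma)^{-1}\in V^*$. The cocycle identity gives
\begin{gather}\label{eq:P}
    P_{\gamma\delta}=P_\gamma+P_\delta A(\gamma)^{-1}.
\end{gather}
For $\xi\in\partial\DD$, choose $\gamma_j\in\Gamma$ with $\gamma_jo$ uniformly close to
the point at distance $j$ on the ray from $o$ to $\xi$.
The null vector $\gamma_j^{-1}\xi$ has last coordinate $|\ip{\xi}{\gamma_jo}|=O(e^{-j})$,
and $\gamma_j^{-1}\gamma_{j+1}$ lies in a fixed finite set.
So \eqref{eq:growth} and \eqref{eq:P} give
\[
    P_{\gamma_{j+1}}(\xi)-P_{\gamma_j}(\xi)=O(e^{(\kappa-1)j}).
\]
The same bound holds for two choices of $\gamma_j$.
Hence $f_Z(\xi)=\lim P_{\gamma_j}(\xi)$ exists and is independent of the choices.
The constants are locally uniform in $(X,\varphi,Z)$, and one $\gamma_j$ serves for all nearby $(X,\xi)$.
Therefore $f_Z(\xi)$ is continuous in all variables. It satisfies \eqref{eq:inv} by \eqref{eq:P}.

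The difference $F$ of two solutions satisfies $F\circ A(\gamma)=F$.
At the attracting fixed point $\xi$ of $\gamma$, this reads
$e^{L_X(\gamma)-\varphi(\gamma)}F(\xi)=F(\xi)$. So $F$ vanishes on a dense set.
\end{proof}

\begin{proposition}[cf.\ {\cite[\S~1.5]{BF1}}]\label{pp:per}
Suppose that $\kappa=\norm{\varphi}_X<1$. Then
\[
    \Per_X\colon\ML_q(S)\longrightarrow\coho^1(X,q)
\]
is a bijection. The bending laminations of $(X,\varphi,[Z])$ are the $q$-laminations $\mu^\pm$ with
\begin{gather}\label{eq:pm}
    \Per_X(\mu^-)=[Z]=-\Per_X(\mu^+),
\end{gather}
and they depend continuously on $(X,\varphi,[Z])$.
\end{proposition}
\begin{proof}
The convex envelope $u^-$ of $f_Z$ satisfies \eqref{eq:inv},
and it is a potential of a measured lamination $\mu^-$.
The function $u^-\circ A(\gamma)$ is a potential both of $\mu^-$ and of $q(\gamma)^{-1}\gamma^*\mu^-$.
By Lemma~\ref{lem:env}, $\mu^-$ is a $q$-lamination, and its period is $[Z]$.
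The same argument for $-Z$ gives $\mu^+$.
Continuity follows from Lemmas~\ref{lem:env} and~\ref{lem:f}.

For injectivity, let $\mu\in\ML_q(S)$ have period $[Z]$, and let $u$ be a potential satisfying \eqref{eq:inv}.
Take $y\in\overline\DD$ and a geodesic $\ell$ with $1\le j\le d(o,\ell)<j+1$.
Then $0\le k_\ell(y)\le e^{-j}$.
If $k_\ell(y)\ne0$, then $\ell$ passes within distance $3$ of the point at distance $j$
on the ray from $o$ through $y$.
By \eqref{eq:growth}, such geodesics have $\mu$-mass $O(e^{\kappa j})$, uniformly in $y$.
Thus the integral defining $u_\mu$ converges uniformly on $\overline\DD$, and $u$ extends continuously.
Its boundary value is $f_Z$ by Lemma~\ref{lem:f}.
By Lemma~\ref{lem:env}, $u=u^-$ and $\mu=\mu^-$.
\end{proof}

%=========================================================
\part{Hyperbolic Part}\label{part:hyp}
%=========================================================
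\section{Balanced currents}\label{sec:bal}
%=========================================================
In this section $\mu\ne0$ is a $q$-current that is balanced at $X$.
We make no assumption on $\norm{\varphi}_X$.

\subsection{The height function}
Since $\Per_X(\mu)=0$, there is a potential $u$ of $\mu$ with
\begin{gather}\label{eq:equi}
    u(\gamma x)=q(\gamma)u(x).
\end{gather}
We call $h=-u$ the \emph{height function}.
For $\mu=\mu^++\mu^-$ as in \eqref{eq:pm}, it is the thickness $u^+-u^-$ of the convex hull.

\begin{lemma}\label{lem:h}
The function $h$ is positive.
Along every unit speed geodesic $x(s)$, the function $e^sh(x(s))$ is non-decreasing.
\end{lemma}
\begin{proof}
Suppose that $u(x)>0$ for some $x\in\HH$. There is a linear form $w\le u$ with $w(x)>0$,
and then $w(\xi)>0$ for some $\xi\in\partial\DD$.
Take $\delta_j\in\Gamma'$ such that $\delta_jx$ tends to the ideal point $\xi$.
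Then $u(x)=u(\delta_jx)\ge w(\delta_jx)\to\infty$, which is absurd. So $u\le0$.
If the convex function $u$ vanished at a point of $\cone$, it would vanish identically,
and \eqref{eq:hess} would give $\mu=0$. So $h>0$.

A positive concave function on a half-line is non-decreasing.
Hence $h(x+v)\ge h(x)$ for $x\in\cone$ and $v\in\overline\cone$.
The vector $x(s)+x'(s)$ is null, and for $t\ge0$
\[
    x(s+t)=e^{-t}x(s)+\sinh t\cdot\big(x(s)+x'(s)\big).
\]
So $h(x(s+t))\ge e^{-t}h(x(s))$.
\end{proof}

\begin{proposition}\label{pp:fill}
The balanced current $\mu$ fills if and only if $\norm{\varphi}_X<1$.
\end{proposition}
\begin{proof}
Suppose that $\mu$ fills.
Then there is $R>0$ such that every open segment of length $R$ is crossed by a geodesic of $\supp\mu$.
Otherwise, translates of longer and longer uncrossed segments would converge to an uncrossed geodesic.
By \eqref{eq:ode}, $h$ is not a multiple of $e^{-s}$ on such a segment.
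Thus Lemma~\ref{lem:h} gives $h(x(R))/h(x(0))>e^{-R}$.
This ratio is a continuous $\Gamma$-invariant function on the unit tangent bundle,
so it is at least $e^{-\kappa R}$ for some $0<\kappa<1$.
Iterating along the axis of $\gamma^{-1}$ gives $\varphi(\gamma)\le\kappa L_X(\gamma)$.

Conversely, along a geodesic that crosses no geodesic of $\supp\mu$,
we have $h=ae^s+be^{-s}$ with $a,b\ge0$ not both zero.
By \eqref{eq:growth} and \eqref{eq:equi}, $h(x)=O(e^{\norm{\varphi}_Xd(o,x)})$.
So $\norm{\varphi}_X\ge1$.
\end{proof}

\subsection{Two estimates}
The measure $m_\mu/h$ on $\HH$ is $\Gamma$-invariant, so it descends to $S$.

\begin{lemma}\label{lem:area}
We have $\displaystyle\int_S\frac{\mathrm{d}m_\mu}{h}\le8\pi(g-1)$.
\end{lemma}
\begin{proof}
The function $h$ is positive and locally Lipschitz, and $\Delta h=2h-m_\mu$ is a signed measure.
So the chain rule holds in the sense of distributions, and
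\[
    m_\mu/h=2-\operatorname{div}(\nabla\log h)-|\nabla\log h|^2 .
\]
The vector field $\nabla\log h$ descends to $S$, so its divergence integrates to zero.
The area of $S$ is $4\pi(g-1)$.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $J\subset\HH$ be a compact geodesic segment, and let $M$ be the $\mu$-mass of the geodesics crossing $J$.
\begin{enumerate}
\item We have $\max_Jh\le\max_{\partial J}h+M/2$.
\item Let $a$ be the axis of $\delta\in\Gamma'$, with $L_X(\delta)\ge1$.
Let $M_\delta$ be the $\mu$-mass of a fundamental domain for $\langle\delta\rangle$
in the set of geodesics crossing $a$. Then $h\le2M_\delta$ on $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:ode} we have $h''=h-m$ on $J$, with $m(J)\le M$.
The function
\[
    y(s)=\tfrac12\int_Je^{-|s-t|}\dd m(t)
\]
solves the same equation, and $0\le y\le M/2$.
Since $(h-y)''=h-y$, the function $h-y$ has no positive interior maximum. This proves (1).

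As $q(\delta)=1$, both $h$ and $m$ are periodic on $a$.
The period is at least $1$, and $m$ has mass at most $M_\delta$ per period.
The only bounded solution of $h''=h-m$ on $\RR$ is $\frac12\int_\RR e^{-|s-t|}\dd m(t)$.
It is at most $M_\delta\sum_{j\ge0}e^{-j}\le2M_\delta$.
\end{proof}

\subsection{The cosine pairing}
Let $\G^\times\subset\G\times\G$ be the set of crossing pairs.
The group $\Gamma$ acts on it freely and properly.
For $(\ell,\ell')\in\G^\times$, let $\theta_X(\ell,\ell')\in(0,\pi)$ be
the counterclockwise angle from $\ell'$ to $\ell$.

For a $q^{-1}$-current $\nu$, the product $\mu\times\nu$ is $\Gamma$-invariant.
It induces a measure on $\G^\times/\Gamma$ that does not depend on $X$.
This measure is finite, since the crossing point can be moved into a fixed compact set. Define
\[
    \Cos_X(\mu,\nu)=\int_{\G^\times/\Gamma}\cos\theta_X\dd(\mu\times\nu).
\]
This definition does not require $\mu$ to be balanced.
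For $q=1$ it is the expression of Kerckhoff \cite{K1} and Wolpert \cite{Wp}
for the derivative of length along an earthquake.

\begin{proposition}\label{pp:cos}
If $\mu$ is balanced at $X$, then $\Cos_X(\mu,\nu)=0$ for every $q^{-1}$-current $\nu$.
\end{proposition}
\begin{proof}
Let $\Phi_s$ be the geodesic flow on $T^1\HH$.
Let $\widehat\nu$ be the flow-invariant measure $\nu\times\mathrm{d}s$ on $T^1\HH$,
with each geodesic taken in both directions.
For a unit vector $v$ at $x$, let $N(v)\in V$ be its rotation by $\pi/2$.
Note that $N(\Phi_sv)=N(v)$. Put
\[
    F(v)=\lim_{\epsilon\downarrow0}\frac{u(x+\epsilon N(v))-u(x)}{\epsilon}.
\]
This is a locally bounded Borel function, and $F(\gamma v)=q(\gamma)F(v)$ by \eqref{eq:equi}.
So $F\widehat\nu$ is $\Gamma$-invariant.
If $D\subset T^1\HH$ is a relatively compact fundamental domain, then so is $\Phi_1D$. Hence
\begin{gather}\label{eq:cob}
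    \int_D(F\circ\Phi_1-F)\dd\widehat\nu=0 .
\end{gather}

Let $J_v$ be the unit segment starting with $v$, and let $\ell'$ be the geodesic containing it.
For all but countably many $v$ tangent to $\ell'$, the geodesics crossing $\ell'$
at an endpoint of $J_v$ have $\mu$-mass zero.
If $\ell$ crosses $J_v$ at the angle $\theta=\theta_X(\ell,\ell')$, choose $n_\ell$ pointing forward along $J_v$.
Then $\ip{n_\ell}{N(v)}=-\cos\theta$.
Differentiating \eqref{eq:local}, we get for $\widehat\nu$-almost every $v$
\[
    F(\Phi_1v)-F(v)=-\int_{\ell\text{ crossing }J_v}\cos\theta_X(\ell,\ell')\dd\mu(\ell).
\]
Here an atom of $\mu$ at $\ell'$ contributes equally to both terms on the left.
For each crossing pair $(\ell,\ell')$, the vectors $v$ tangent to $\ell'$ for which $\ell$ crosses $J_v$
form two intervals of length $1$.
So the left side of \eqref{eq:cob} equals $-2\Cos_X(\mu,\nu)$.
\end{proof}

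%=========================================================
\section{Uniqueness via earthquakes}\label{sec:uni}
%=========================================================
\subsection{Earthquakes and angles}
Let $X\ne X'$ be points of $\T$, and let $\psi$ be the homeomorphism of $\partial\HH$
that conjugates $\rho_X$ to $\rho_{X'}$.

\begin{theorem}[Thurston \cite{T}]\label{thm:quake}
There are a non-empty $\rho_X$-invariant geodesic lamination $\lambda$,
which is the support of an invariant transverse measure,
and an orientation-preserving isometry $E_Q$ for each stratum $Q$ of $\lambda$, with the following properties.
\begin{itemize}
\item $\psi=E_Q$ on the ideal points of $Q$.
\item For $Q\ne Q'$, the isometry $E_Q^{-1}E_{Q'}$ is either the identity,
or a translation along an axis that weakly separates $Q$ from $Q'$, to the left as seen from $Q$.
\item It is the identity only if one of $Q,Q'$ lies in the closure of the other.
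\end{itemize}
\end{theorem}

The next lemma is Kerckhoff's monotonicity of angles \cite{K1}.
We need it also for geodesics $\ell'$ that are not leaves.

\begin{lemma}\label{lem:angle}
Let $(\ell,\ell')\in\G^\times$, and suppose that $\ell'$ crosses no leaf of $\lambda$. Then
\[
    \cos\theta_{X'}(\ell,\ell')\le\cos\theta_X(\ell,\ell').
\]
The inequality is strict if $\ell'$ is a leaf of $\lambda$.
\end{lemma}
\begin{proof}
For a stratum $Q$, the map $\psi_Q=E_Q^{-1}\psi$ fixes the ideal points of $Q$.
It moves every other point weakly counterclockwise within its complementary arc.
Indeed, this holds at the ideal points of the other strata by Theorem~\ref{thm:quake}, and these are dense.

Let $Q$ be the stratum containing $\ell'$.
Use the upper half-plane, with $\ell'=(0,\infty)$ and $\ell=(-a,b)$ for some $a,b>0$. Then
\[
    \cos\theta_X(\ell,\ell')=\frac{a-b}{a+b}.
\]
The value at $X'$ is given by the same formula for the endpoints $\psi_Q(-a)$ and $\psi_Q(b)$.
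As $\psi_Q$ fixes $0$ and $\infty$, and $\psi_Q(x)\ge x$ on $\RR$, the inequality follows.

Now let $Q=\ell'$ be a leaf. Choose strata $Q_-$ and $Q_+$ that meet $\ell$ on the two sides of $\ell'$.
Neither lies in the closure of the other, so $E_{Q_-}\ne E_{Q_+}$.
After applying $z\mapsto-1/z$ if necessary, we may assume that $Q_+$ is on the side of $b$
and that $E=E_Q^{-1}E_{Q_+}$ is not the identity.
The axis of $E$ weakly separates $\ell'$ from $Q_+$. So it crosses $\ell$ but not $\ell'$,
and its endpoints satisfy $0\le r<b<r'\le\infty$. We have $E(x)>x$ on $(r,r')$.
Since $Q_+$ meets $\ell$, it has ideal points $c,c'$ with $r\le c\le b\le c'\le r'$.
Thus $b\le\psi_{Q_+}(b)\le c'$, and
\[
    \psi_Q(b)=E(\psi_{Q_+}(b))\ge E(b)>b.\qedhere
\]
\end{proof}

\subsection{Test currents}
We now construct a current adapted to $\lambda$ with any prescribed character.
The averaging in Step~1 below, and the use of isolated leaves in Step~3,
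appear in \cite[\S\S~1.1, 1.2]{BF1}, where the latter is credited to Ungemach.
What we need is that one of the two always applies.

\begin{lemma}\label{lem:test}
Let $\lambda\neq\emptyset$ be the support of an invariant measured lamination of $\HH$,
and let $p\colon\Gamma\to\RR_{>0}$ be a character.
Then there is a $p$-current $\nu$ such that $\supp\nu$ contains a leaf of $\lambda$,
and no geodesic of $\supp\nu$ crosses a leaf of $\lambda$.
\end{lemma}
\begin{proof}
Take $\varpi$ as in Construction~\ref{con:sum} for the character $p$.
Along a unit speed leaf, write $w(s)$ for the value of $\varpi$.

\textbf{Step 1.}
Suppose that there are leaf segments $[a_j,b_j]$ with
\[
    \big(w(a_j)+w(b_j)\big)\Big/\int_{a_j}^{b_j}w\dd s\longrightarrow0 .
\]
Let $\sigma_j$ be arc length on the $j$-th segment, lifted to $T^1\HH$, and set
\[
    M_j=\Big(\int_{a_j}^{b_j}w\dd s\Big)^{-1}\sum_{\gamma\in\Gamma}p(\gamma)\,\gamma_*\sigma_j .
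\]
Then $\varpi M_j$ descends to a probability measure on the compact space $T^1\HH/\Gamma$.
So a subsequence of $M_j$ converges to a measure $M\ne0$.
It is supported on vectors tangent to $\lambda$ and satisfies $\gamma^*M=p(\gamma)M$.

Let $F$ be a smooth function with compact support on $T^1\HH$, and let $\dot F$ be its derivative along the flow.
Since $p(\gamma)=\varpi(x)/\varpi(\gamma x)$, integration along each segment gives
\[
    \Big|\int\dot F\dd M_j\Big|\le C_F\,\big(w(a_j)+w(b_j)\big)\Big/\int_{a_j}^{b_j}w\dd s\longrightarrow0 .
\]
Hence $M$ is flow-invariant, and it defines a non-zero $p$-current supported on leaves of $\lambda$.

\textbf{Step 2.}
If there are no such segments, then there is a constant $C$ with
\begin{gather}\label{eq:iso}
    \int_a^bw\dd s\le C\big(w(a)+w(b)\big)
\end{gather}
for all leaf segments. We claim that every leaf then has a $p$-summable endpoint.

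Suppose that some leaf has none. By \eqref{eq:iso}, $w(s)\to\infty$ as $s\to\pm\infty$ on this leaf.
As $\log w$ is Lipschitz, there is $c>0$ with $\int_s^{s+1}w\ge c\,w(s)$ for all $s$.
Choose $r\ge1$ such that $c\,w(\pm r)>2Cw(0)$ for both signs.
This is an open $\Gamma$-invariant condition on the unoriented tangent line at time $0$.
Every half-leaf of a measured lamination of $S$ is recurrent.
So there are arbitrarily large $t$ with $c\,w(t-r)>2Cw(t)$. For such $t$,
\[
    2Cw(t)<\int_0^tw\dd s\le C\big(w(0)+w(t)\big).
\]
This contradicts $w(t)\to\infty$, and the claim follows.

\textbf{Step 3.}
Take a complementary region of $\lambda$ in $\HH$.
The endpoints of leaves are dense in $\partial\HH$, so this region has at least three boundary leaves.
Each of them has a $p$-summable endpoint, and an ideal point belongs to at most two of them.
So we obtain two distinct $p$-summable endpoints of boundary leaves.
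The geodesic $\ell$ joining them lies in the closure of the region. Let $\nu=[\ell]_p$.
No geodesic in the closure of $\Gamma\ell$ crosses a leaf.
This closure contains a leaf, because $\ell$ is asymptotic to a leaf and $S$ is compact.
\end{proof}

\subsection{Uniqueness}
\begin{proposition}\label{pp:unique}
Let $\mu$ be a filling $q$-current and $X\ne X'$. Then there is a $q^{-1}$-current $\nu$ with
\[
    \Cos_{X'}(\mu,\nu)<\Cos_X(\mu,\nu).
\]
In particular, $\mu$ is balanced at no more than one point of $\T$.
\end{proposition}
\begin{proof}
Take $\lambda$ from Theorem~\ref{thm:quake}, and $\nu$ from Lemma~\ref{lem:test} with $p=q^{-1}$.
By Lemma~\ref{lem:angle}, the continuous function $\cos\theta_X-\cos\theta_{X'}$
is non-negative on $\G^\times\cap(\supp\mu\times\supp\nu)$.
Let $\ell'\in\supp\nu$ be a leaf of $\lambda$. As $\mu$ fills, some $\ell\in\supp\mu$ crosses $\ell'$.
The function is positive at $(\ell,\ell')$, so its integral is positive.
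The last statement follows from Proposition~\ref{pp:cos}.
\end{proof}

%=========================================================
\section{Existence via the continuity method}\label{sec:exi}
%=========================================================
\subsection{The a priori estimate}
\begin{proposition}\label{pp:compact}
For each $j$, let $\mu_j\ne0$ be a $q_j$-current that is balanced at $X_j$.
Suppose that $\mu_j$ converges to a filling $q$-current $\mu$.
Then the $X_j$ lie in a compact subset of $\T$.
\end{proposition}

We will bound $L_{X_j}(\gamma)$ by the length of a broken path along geodesics.
The first lemma provides the path, and the second bounds its segments.

\begin{lemma}\label{lem:chain}
If $\mu$ fills, then any two geodesics of $\supp\mu$ are joined by a finite chain in $\supp\mu$
in which consecutive geodesics cross.
\end{lemma}
\begin{proof}
Fix a metric. Let $Y\subset\HH$ be the union of the geodesics of $\supp\mu$ that are joined
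to a given one by a chain. The set $Y$ is connected.
Any remaining geodesic of $\supp\mu$ is disjoint from $Y$,
so the closed convex hull $\widehat Y$ lies in a closed half-plane bounded by it.

Suppose that some geodesic remains. Then $\widehat Y\ne\HH$.
Being the convex hull of a set of ideal points, $\widehat Y$ has a complete geodesic $\ell$ in its boundary.
Some $\ell'\in\supp\mu$ crosses $\ell$. Then $\ell'$ is not contained in $\widehat Y$,
so it is one of the remaining geodesics.
But $\widehat Y\supset\ell$ meets both sides of $\ell'$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:box}
In the setting of Proposition~\ref{pp:compact}, let $\ell_0\in\G$,
and let $\mathcal{F}$ be a finite set of geodesics crossing $\ell_0$.
Then there are a compact neighbourhood $B$ of $\ell_0$, an open set $U\supset\mathcal{F}$,
and segments $J_X(\ell)\subset\ell$ for $X\in\T$ and $\ell\in B$, such that
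\begin{enumerate}
\item every $\ell'\in U$ crosses every $\ell\in B$ at a point of $J_X(\ell)$, for all $X$;
\item $\displaystyle\sup_j\int_B\operatorname{length}J_{X_j}(\ell)\dd\mu_j(\ell)<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Step 1.}
Choose disjoint closed arcs $I^+,I^-\subset\partial\Gamma$ around the two endpoints of $\ell_0$,
containing no endpoint of a geodesic of $\mathcal{F}$.
Let $a^\pm$ be the geodesic joining the ends of $I^\pm$.
By density, we can arrange that $a^\pm$ is the axis of some $\delta^\pm\in\Gamma'$
and crosses one of its own translates. Then $L_X(\delta^\pm)\ge1$ for all $X$.

Choose smaller closed arcs $I_0^\pm$ around the endpoints of $\ell_0$, in the interior of $I^\pm$.
Let $B$ be the set of geodesics from $I_0^-$ to $I_0^+$.
Let $U$ be the set of geodesics with one endpoint in each component of $\partial\Gamma\setminus(I^+\cup I^-)$.
For $\ell\in B$, let $J_X(\ell)$ be the segment of $\ell$ between $a^-$ and $a^+$ in the metric $X$.
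Then (1) holds.

\textbf{Step 2.}
We show that the height function $h_j$ of $\mu_j$ is bounded on $J_{X_j}(\ell)$,
uniformly in $j$ and $\ell\in B$.

The geodesics crossing $a^\pm$ have a fundamental domain for $\langle\delta^\pm\rangle$
that is relatively compact in $\G$.
The $\mu_j$ are uniformly bounded on compact sets.
So by Lemma~\ref{lem:upper}(2), the $h_j$ are uniformly bounded on $a^\pm$.

Let $K$ be the set of geodesics that cross some $\ell\in B$
and do not have both endpoints in the interior of $I^+$, nor both in the interior of $I^-$.
For every $X$, the geodesics crossing $J_X(\ell)$ belong to $K$.
The set $K$ is relatively compact. Indeed, a geodesic with very close endpoints that crosses $\ell\in B$
has both endpoints near $I_0^+$ or both near $I_0^-$.
So Lemma~\ref{lem:upper}(1) gives a constant $C$ with
\begin{gather}\label{eq:hC}
    h_j\le C\quad\text{on }J_{X_j}(\ell),\qquad\text{for all $j$ and all $\ell\in B$}.
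\end{gather}

\textbf{Step 3.}
Let $W_X=\{(\ell,x)\mid\ell\in B,\ x\in J_X(\ell)\}$.
We show that there is a finite set $\Sigma\subset\Gamma$, independent of $X$,
such that $W_X\cap\gamma W_X=\emptyset$ for $\gamma\notin\Sigma$.

Fix a reference point $X_*\in\T$. The segments $J_{X_*}(\ell)$ lie in a compact set $D\subset\HH$,
and they meet $a^\pm$ at angles bounded away from $0$ and $\pi$.
There is $R>0$ such that two geodesics which cross a third one at such angles,
at points at least $R$ apart, do not cross each other.
Let $\Sigma=\{\gamma\mid d(D,\gamma D)<R\}$, computed at $X_*$.

Let $\gamma\notin\Sigma$ and $\ell\in B\cap\gamma B$.
Then neither of $a^\pm$ crosses either of $\gamma a^\pm$.
Moreover, at $X_*$ the geodesic $\ell$, suitably oriented, meets both $a^\pm$ before both $\gamma a^\pm$.
The order in which $\ell$ meets two distinct non-crossing geodesics is determined by their endpoints.
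So the same order holds at every $X$, and $J_X(\ell)$ is disjoint from $\gamma J_X(\gamma^{-1}\ell)$.

\textbf{Step 4.}
The measure $h_j^{-1}\dd s\dd\mu_j$ on $\{(\ell,x)\mid x\in\ell\}$ is $\Gamma$-invariant.
By Lemma~\ref{lem:area}, the quotient has mass at most $8\pi(g-1)$.
By Step~3, the set $W_{X_j}$ maps at most $|\Sigma|$-to-one to the quotient.
With \eqref{eq:hC} we obtain
\[
    \int_B\operatorname{length}J_{X_j}(\ell)\dd\mu_j(\ell)
    \le C\int_{W_{X_j}}\frac{\mathrm{d}s\dd\mu_j}{h_j}\le8\pi(g-1)\,C\,|\Sigma| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pp:compact}]
Fix $\gamma\in\Gamma$. It suffices to bound $L_{X_j}(\gamma)$.
By Lemma~\ref{lem:chain}, there are $r\ge1$ and a sequence $(\ell_i)_{i\in\mathbb{Z}}$ in $\supp\mu$
such that $\ell_i$ crosses $\ell_{i+1}$ and $\ell_{i+r}=\gamma\ell_i$.
For $1\le i\le r$, apply Lemma~\ref{lem:box} to $\ell_i$ and $\{\ell_{i-1},\ell_{i+1}\}$.
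We get sets $B_i,U_i$ and segments $J^i_X(\ell)$.
Extend by $B_{i+r}=\gamma B_i$ and $U_{i+r}=\gamma U_i$.
After shrinking the neighbourhoods $B_i$, we have $B_i\subset U_{i-1}\cap U_{i+1}$.

Since $\ell_i\in\supp\mu$, we have $\liminf_j\mu_j(B_i)>0$.
So by Lemma~\ref{lem:box}(2) there is a constant $C'$ such that, for all large $j$ and $1\le i\le r$,
some $\ell_i^j\in B_i$ has $\operatorname{length}J^i_{X_j}(\ell_i^j)\le C'$.
Extend by $\ell^j_{i+r}=\gamma\ell^j_i$, and let $x_i$ be the point $\ell_i^j\cap\ell_{i+1}^j$ in the metric $X_j$.
By Lemma~\ref{lem:box}(1), both $x_{i-1}$ and $x_i$ lie on $J^i_{X_j}(\ell_i^j)$. Therefore
\[
    L_{X_j}(\gamma)\le d(x_0,\gamma x_0)=d(x_0,x_r)\le rC' .\qedhere
\]
\end{proof}

\subsection{A first solution and its deformations}
\begin{lemma}\label{lem:seed}
For every $q$, some filling $q$-current is balanced at some point of $\T$.
\end{lemma}
\begin{proof}
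We first find $X$ with $\norm{\varphi}_X<1$. We may assume $\varphi\ne0$.
Give $S$ a complex structure, and let $\omega$ be the holomorphic $1$-form with $[\operatorname{Re}\omega]=\varphi$.
By Hitchin \cite{Hi} and Wolf \cite{W}, every holomorphic quadratic differential
is the $(2,0)$-part of a hyperbolic metric on $S$. Let $X$ be such a metric for $\omega^2$.
In a coordinate $z=x+iy$ with $\omega=\mathrm{d}z$, it has the form
\[
    \mathrm{d}z^2+b\,|\mathrm{d}z|^2+\mathrm{d}\bar z^2=(b+2)\,\mathrm{d}x^2+(b-2)\,\mathrm{d}y^2 .
\]
Positivity forces $b>2$. So the metric is at least $4(\operatorname{Re}\omega)^2$, and $\norm{\varphi}_X\le1/2$.

Now take a non-zero class in $\coho^1(X,q)$, and let $\mu^\pm$ be as in \eqref{eq:pm}.
Then $\mu^++\mu^-$ is non-zero and balanced at $X$. It fills by Proposition~\ref{pp:fill}.
\end{proof}

\begin{lemma}\label{lem:open}
Let $(\mu_t)$ be a continuous path of filling $q$-currents, and suppose that $\mu_{t_0}$ is balanced at $X_0$.
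Then $\mu_t$ is balanced at some point of $\T$ for all $t$ near $t_0$.
\end{lemma}
\begin{proof}
Let $d=6g-6$. Trivialize the bundle $\coho^1(X,q)\cong\RR^d$ over a closed ball $\mathcal{N}\subset\T$
centred at $X_0$.
By Propositions~\ref{pp:fill} and~\ref{pp:per}, there are $q$-laminations $\nu_i^\pm$
whose periods at $X_0$ are $\pm$ the standard basis vectors.
For $c\in\RR^d$, consider the $q$-current
\[
    \nu(c)=\sum_{i=1}^d\big(\max(c_i,0)\,\nu_i^++\max(-c_i,0)\,\nu_i^-\big).
\]
If $\mathcal{N}$ is small, then $c\mapsto\Per_X(\nu(c))-c$ is $\frac12$-Lipschitz on $\RR^d$
for all $X\in\mathcal{N}$. By the contraction principle, the equation
\[
    \Per_X(\mu_t+\nu(c))=0
\]
has a unique solution $c=c_t(X)$, which is continuous in $(t,X)$. We have $c_{t_0}(X_0)=0$.

If $c_{t_0}(X)=c_{t_0}(X')=c$, then the filling current $\mu_{t_0}+\nu(c)$ is balanced at both $X$ and $X'$.
So $X=X'$ by Proposition~\ref{pp:unique}.
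Thus $c_{t_0}\colon\mathcal{N}\to\RR^d$ is continuous and injective.
As $\dim\T=d$, it has degree $\pm1$ at $0$.
The same then holds for $c_t$ when $t$ is near $t_0$.
So $c_t$ has a zero, and $\mu_t$ is balanced there.
\end{proof}

\subsection{Conclusion}
\begin{theorem}\label{thm:bal}
Every filling $q$-current $\mu$ is balanced at exactly one point $X(\mu)\in\T$. Moreover:
\begin{enumerate}
\item $\norm{\varphi}_{X(\mu)}<1$;
\item $X(\mu)$ depends continuously on $(q,\mu)$;
\item $X(\mu)$ is the only point $X$ such that $\Cos_X(\mu,\nu)=0$ for all $q^{-1}$-currents $\nu$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mu_0$ be given by Lemma~\ref{lem:seed}. The currents $\mu_t=(1-t)\mu_0+t\mu$ fill for $t\in[0,1]$.
Consider the set of $t$ for which $\mu_t$ is balanced somewhere. It contains $0$.
It is open by Lemma~\ref{lem:open}.
It is closed by Proposition~\ref{pp:compact} and the continuity of periods.
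So it contains $1$.

Uniqueness and (3) follow from Propositions~\ref{pp:cos} and~\ref{pp:unique},
and (1) follows from Proposition~\ref{pp:fill}.
For (2), let $(q_j,\mu_j)\to(q,\mu)$.
By Proposition~\ref{pp:compact}, the points $X(\mu_j)$ stay in a compact set.
The current $\mu$ is balanced at each of their limit points, so they converge to $X(\mu)$.
\end{proof}

Recall that $\CF(S)$ consists of the triples $(X,\varphi,[Z])$ with $\norm{\varphi}_X<1$
and $0\ne[Z]\in\coho^1(X,e^\varphi)$.
We give it the topology of the vector bundle.
Its points are the convex cocompact conformally Fuchsian representations whose convex hull is not flat,
up to conjugation by $\SO_0(2,1)\ltimes V^*$.

\begin{theorem}\label{thm:bend}
Bending gives a homeomorphism
\begin{gather*}\begin{array}{rcl}
    \beta\colon\CF(S)&\longrightarrow&\Fill(S),\\
    (X,\varphi,[Z])&\mapsto&(e^\varphi,\mu^+,\mu^-).
\end{array}\end{gather*}
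Furthermore, the bending laminations of every convex cocompact coaffine representation with $[Z]\ne0$ fill,
whether or not it is conformally Fuchsian.
\end{theorem}
\begin{proof}
Let $(X,\varphi,[Z])\in\CF(S)$. By \eqref{eq:pm}, the current $\mu^++\mu^-$ is non-zero and balanced at $X$.
So it fills by Proposition~\ref{pp:fill}.
Hence $\beta$ is well defined, and it is continuous by Proposition~\ref{pp:per}.

Conversely, given $(q,\mu^+,\mu^-)\in\Fill(S)$, set
\[
    X=X(\mu^++\mu^-),\qquad\varphi=\log q,\qquad[Z]=\Per_X(\mu^-).
\]
By Theorem~\ref{thm:bal}, these data vary continuously and $\norm{\varphi}_X<1$.
As $\mu^-\ne0$, Proposition~\ref{pp:per} gives $[Z]\ne0$.
The equations \eqref{eq:pm} hold for this triple. They hold for no other triple with the same $\varphi$,
since they force $\mu^++\mu^-$ to be balanced. So we have a continuous inverse of $\beta$.

For the last statement, we use the notation of Theorem~\ref{thm:BF}.
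Suppose that a chord of $\Omega$ crosses neither $\lambda^+$ nor $\lambda^-$.
Then it lies in a stratum of each, so $u^+-u^-$ is affine along it.
Since $\Omega$ is strictly convex, both envelopes are continuous on $\overline\Omega$ and equal $f$ on $\partial\Omega$.
Thus $u^+-u^-$ vanishes at both ends of the chord, and hence along it.
This contradicts $u^-<u^+$.
\end{proof}

%=========================================================
\part{Applications}\label{part:app}
%=========================================================
\section{Lines of minima for affine laminations}\label{sec:lines}
%=========================================================
Let $\T_\varphi=\{X\in\T\mid\norm{\varphi}_X<1\}$.
For a filling pair of $q$-laminations, we call the path
\[
    t\longmapsto X(\mu^++t\mu^-),\qquad t>0,
\]
its \emph{$q$-line of minima}.
For $q=1$ we have $\T_\varphi=\T$, and both this notion and the next statement are due to Kerckhoff \cite{K2}.

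\begin{corollary}\label{cor:lines}
Fix a non-zero $\mu^+\in\ML_q(S)$. Then $\mu^-\mapsto X(\mu^++\mu^-)$ is a homeomorphism
\[
    \{\mu^-\in\ML_q(S)\mid\mu^++\mu^-\text{ fills}\}\xrightarrow{\;\cong\;}\T_\varphi .
\]
In particular, the $q$-lines of minima with first member $\mu^+$ are embedded, and they partition $\T_\varphi$.
\end{corollary}
\begin{proof}
The map is continuous and takes values in $\T_\varphi$ by Theorem~\ref{thm:bal}.
For $X\in\T_\varphi$, Proposition~\ref{pp:per} gives a unique $\mu^-\in\ML_q(S)$ with
$\Per_X(\mu^-)=-\Per_X(\mu^+)$, and it is continuous in $X$.
The sum $\mu^++\mu^-$ fills by Proposition~\ref{pp:fill}. This is the inverse map.
\end{proof}

%=========================================================
\section{Convex cores with finitely many faces}\label{sec:finite}
%=========================================================
A maximal geodesic lamination of $S$ with finitely many leaves consists of some closed leaves
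and $6g-6$ infinite leaves that spiral onto them.
It carries no invariant transverse measure of full support.
Ungemach showed that such a lamination can nevertheless be the bending locus
on one side of a coaffine convex core, see \cite[\S~1.2]{BF1}.
We can now prescribe both sides.

Let $\lambda^+$ and $\lambda^-$ be two such laminations.
Let $\mathcal{O}$ be the set of oriented closed leaves $c$ of $\lambda^+$ or $\lambda^-$
such that an infinite leaf of the same lamination spirals onto $c$ in the direction of $c$.
Fix a lift of each of the $12g-12$ infinite leaves.

\begin{corollary}\label{cor:finite}
There is a point of $\CF(S)$ with class $\varphi$ and bending loci $\lambda^\pm$ if and only if
\begin{itemize}
\item $\lambda^+$ and $\lambda^-$ have no common closed leaf, and
\item $\varphi(c)>0$ for all $c\in\mathcal{O}$.
\end{itemize}
In this case, every choice of positive bending weights on the $12g-12$ lifts is realized by exactly one such point.
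\end{corollary}
\begin{proof}
Along a ray that spirals onto $c$ in the direction of $c$,
the integral of $\varpi$ is comparable to $\sum_{j\ge0}q(c)^{-j}$.
So its endpoint is $q$-summable if and only if $\varphi(c)>0$.
The infinite leaves are isolated, so a $q$-lamination with support $\lambda^\pm$ has an atom on each of their lifts.
By Construction~\ref{con:sum}, such $q$-laminations exist for both signs if and only if $\varphi>0$ on $\mathcal{O}$.
In this case the closed leaves have non-trivial holonomy and carry no atoms.
Hence these $q$-laminations are exactly the sums $\sum_\ell w_\ell[\ell]_q$ over the chosen lifts, with all $w_\ell>0$.

A geodesic that crosses no leaf of a maximal lamination is one of its leaves.
So the pair fills if and only if $\lambda^+$ and $\lambda^-$ have no common leaf.
A common infinite leaf would spiral onto a common closed leaf.
The corollary now follows from Theorem~\ref{thm:bend}.
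\end{proof}

\begin{remark}
A class $\varphi$ that is positive on $\mathcal{O}$ exists if and only if
$0$ is not in the convex hull of $\mathcal{O}$ in $\coho_1(S,\RR)$.
So whether $(\lambda^+,\lambda^-)$ bounds a conformally Fuchsian convex core
depends only on its oriented closed leaves.
\end{remark}

%=========================================================
\end{document}
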